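\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\usepackage{url}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\gf{\varphi}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ngl{\varepsilon_*}
\newcommand\etta{\boldsymbol1}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
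\newcommand\cP{\mathcal P}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\step[2]{\par\smallskip\noindent\emph{Step #1: #2.}\enspace}

\title[Quasi-random graphs and a single subgraph count]
{Quasi-random graphs and a single subgraph count:
the forcing conjecture for lopsided graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C80}

\begin{document}

\begin{abstract}
We study the question for which bipartite graphs $F$ the number of edges and
the total number of copies of $F$ together force a graph sequence to be
quasi-random. The forcing conjecture, that a cycle in $F$ is enough, has
recently been disproved, together with Sidorenko's conjecture. We show that
both conjectures hold, at all edge densities $p\ge|F|^{-c}$, for a class of
graphs $F$ defined by class sizes and degrees alone. It contains every large
bipartite graph with at least $|F|^{3/2+\gd}$ edges in which one class is larger
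than the other by a suitable constant factor and the degrees in the larger class
are comparable. In particular, it contains unbalanced random bipartite graphs,
both dense and sparse. The case of equal classes is left as an open problem.

The proof uses graph limits. An entropy inequality gives moment bounds for a
possible counterexample, two changes of measure show that it is very close to a
constant, and an elementary inequality for products then shows that it is
constant.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $(G_n)$ be a sequence of graphs with $|G_n|\to\infty$, and let $0<p\le1$.
The sequence is \emph{$p$-quasi-random} if every fixed graph occurs in $G_n$
asymptotically as often as in a random graph with edge probability $p$. The
notion goes back to Thomason \cite{Thomason} and Chung, Graham and Wilson
\cite{CGW}. A basic fact, proved in \cite{CGW}, is that it is enough to count
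two graphs, the edge $K_2$ and the cycle $C_4$. Which other graphs $F$ can take
the place of $C_4$?

This question has been followed in two directions. In the first, copies of $F$
are counted in many subsets of $V(G_n)$, or across many partitions. Simonovits
and S\'os \cite{SS} proved that every $F$ with an edge will do if all subsets are
used. Janson \cite{J11} and Janson and S\'os \cite{JS} studied smaller families
of tests by means of graph limits. The main questions in \cite{JS} about
partitions have since been answered, see Hatami, Hatami and Li \cite{HHL},
Janson \cite{J26} and Wang, Wang and Yue \cite{WWY}.

In the second direction, one keeps only the total numbers of edges and of copies
of $F$. Then $F$ has to be bipartite and contain a cycle. The \emph{forcing
conjecture}, raised by Skokan and Thoma \cite{ST} and by Conlon, Fox and Sudakov
\cite{CFS}, says that nothing more is needed. It strengthens the conjecture of
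Sidorenko \cite{Sid} that, for a given edge density, the random graph
asymptotically minimizes the number of copies of any bipartite graph. Both
conjectures were disproved in a recent preprint by OpenAI \cite{OpenAI}. On the
other hand, the positive results in the literature require $F$ to have a special
structure, or the host graph to be very close to a quasi-random one; see
Section~\ref{Smain}. This leaves open what happens for graphs $F$ with no
particular structure, such as random ones.

Our aim is to show that both conjectures are true, at every fixed density, for a
large class of such graphs (Theorems \ref{Tforce} and \ref{Tmain}). The
assumptions concern only the sizes of the two classes of $F$ and the degrees in
one of them. They allow $F$ to have as few as $|F|^{3/2+\gd}$ edges, which is
close to the number needed to guarantee a single $4$-cycle. They do require one
class to be larger than the other by a constant factor; we discuss this
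restriction in Section~\ref{Sopen}.

As in \cite{J11,JS}, we pass to a graph limit and prove that it is constant; see
Lov\'asz \cite{Lbook} for the general theory. In those papers the many tests give
a pointwise identity for the graphon. Here we have a single inequality, and we
use it four times. It first yields moment bounds for the sizes of common
neighbourhoods (Section~\ref{Sanal}). We then apply it twice more, each time
with the vertices in one class of $F$ placed at slightly correlated positions,
and find that the graphon is extremely close to a constant
(Section~\ref{Sred}). A local argument excludes the remaining graphons
(Sections \ref{Salg} and~\ref{Spf}).

\section{Notation, background and main results}\label{Smain}

Graphs are finite and simple. We write $|F|$ and $e(F)$ for the numbers of
vertices and edges of $F$, and $N(F,G)$ for the number of labelled, not
necessarily induced, copies of $F$ in $G$. A \emph{graphon} is a symmetric
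measurable function $W:[0,1]^2\to[0,1]$. Its \emph{edge density} is $\iint W$,
and
\begin{equation}
t(F,W):=\int\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}\dd x_i.
\end{equation}
We use the same notation for bounded symmetric kernels on other probability
spaces.

\begin{definition}
For a graph $F$ and $0<p\le1$, a sequence $(G_n)$ with $|G_n|\to\infty$ has the
property $\cP(F;p)$ if
\begin{equation}
N(K_2,G_n)=(p+o(1))|G_n|^2,\qquad
N(F,G_n)\le\bigl(p^{e(F)}+o(1)\bigr)|G_n|^{|F|}.
\end{equation}
\end{definition}

Every $p$-quasi-random sequence has this property. If the converse holds, we say
that $\cP(F;p)$ is a \emph{$p$-quasi-random property}; then $F$ satisfies the
forcing conjecture at density $p$. Sidorenko's conjecture for $F$ is the
inequality
\begin{equation}\label{sid}
t(F,W)\ge p^{e(F)}
\end{equation}
for all $p$ and all graphons $W$ with edge density $p$.

Conlon, Fox and Sudakov \cite{CFS} proved \eqref{sid} when some vertex of $F$ is
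joined to the whole of the other class, and they proved the forcing conjecture
when one class has two such vertices. The inequality is also known for weakly
norming graphs \cite{Hatami} and for several recursively defined classes
\cite{LiSz,Szegedy,CKLL}. The earlier result that is closest in form to ours is
the following, where the assumptions are numerical.

\begin{theorem}[Conlon and Lee \cite{CL}]\label{TCL}
Let $F$ be bipartite with classes $A$ and $B$, and let every vertex in $B$ have
degree $r$. If\/ $|B|\ge\binom{|A|}r$, then \eqref{sid} holds for every graphon.
\qed
\end{theorem}

For arbitrary bipartite $F$ there are local results. Lov\'asz \cite{Llocal}
proved \eqref{sid} for graphons $W\le2p$ whose cut distance from $p$ is
exponentially small in $e(F)$. Fox and Wei \cite{FW} proved a local version of
the forcing conjecture, and deduced both conjectures for $p>1-\gd_F$, where
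$\gd_F>0$ depends on $F$.

From now on $F$ is bipartite with classes $A$ and $B$. We let
\begin{equation}
a:=|A|,\qquad b:=|B|,\qquad m:=|F|=a+b,\qquad r:=e(F)/b.
\end{equation}
For $v\in B$, let $S_v\subseteq A$ be the set of neighbours of $v$, and let
$d_v:=|S_v|$. Thus $r$ is the average of the numbers $d_v$.

\begin{definition}
$F$ is \emph{$(\gd,L,C)$-lopsided} if
\begin{equation}\label{lop}
b\ge Ca,\qquad \max_{v\in B}d_v\le Lr,\qquad r\ge m^{\gd}\sqrt a.
\end{equation}
\end{definition}

Nothing is assumed about the degrees in $A$ or about the intersections of the
sets $S_v$. Our main results are as follows.

\begin{theorem}\label{Tforce}
For every $\gd>0$ and $L\ge1$ there exist positive constants $C$, $c$ and $m_0$
with the following property. If $F$ is $(\gd,L,C)$-lopsided, $m\ge m_0$ and
$m^{-c}\le p\le1$, then $\cP(F;p)$ is a $p$-quasi-random property.
\end{theorem}

\begin{theorem}\label{Tmain}
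For every $\gd>0$ and $L\ge1$ there exist positive constants $C$, $c$ and $m_0$
with the following property. If $F$ is $(\gd,L,C)$-lopsided, $m\ge m_0$ and $W$
is a graphon with edge density $p\ge m^{-c}$, then
\begin{equation*}
t(F,W)\ge p^{e(F)},
\end{equation*}
with equality only if\/ $W=p$ a.e.
\end{theorem}

Note that $C$ does not depend on $p$. Hence, for every fixed $p>0$, all but
finitely many graphs in one and the same class satisfy both conjectures at
density $p$.

\begin{example}[many edges]
If $e(F)\ge m^{3/2+\gd}$, then $r\ge m^{1/2+\gd}$, and the last condition in
\eqref{lop} holds. The theorems thus apply to every large graph with this many
edges that is regular on $B$ and has $b\ge Ca$, where $C=C(\gd)$. For such
graphs, and densities $p\ge m^{-c}$, the number $\binom ar$ in Theorem~\ref{TCL}
is replaced by $Ca$.
\end{example}

\begin{example}[random graphs]
Let $b\ge Ca$, and include each of the $ab$ possible edges independently with a
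common probability that is at least $2m^\gd/\sqrt a$. By the Chernoff bound, $F$
is $(\gd,2,C)$-lopsided with probability tending to $1$ as $m\to\infty$. In
particular, for every fixed $p>0$, almost all bipartite graphs with classes of
sizes $a$ and $\lceil Ca\rceil$ satisfy both conjectures at density $p$, and so do
almost all those with about $a^{3/2+2\gd}$ edges (for $\gd<1/4$). We know of no
published result that covers these graphs at any fixed $p<1$.
\end{example}

We note also a consequence for edge colourings. It says that lopsided graphs are
$k$-common, and that only quasi-random colourings are asymptotically extremal.

\begin{corollary}\label{Ccommon}
Let $F$ and $c$ be as in Theorem~\ref{Tmain}, with $c\le1/2$, and let
$2\le k\le m^c/2$. If\/ $W_1,\dots,W_k$ are graphons with sum $1$, then
$\sum_it(F,W_i)\ge k^{1-e(F)}$, with equality only if every $W_i=1/k$ a.e.
\end{corollary}

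\begin{proof}
If all edge densities are at least $1/(2k)$, use Theorem~\ref{Tmain} and strict
convexity. Otherwise some $W_i$ has edge density at least
$k^{-1}(1+1/(2k))$. Since $e(F)\ge m/2\ge2k^2$, Theorem~\ref{Tmain} then gives
$t(F,W_i)\ge k^{-e(F)}(1+e(F)/(2k))>k^{1-e(F)}$.
\end{proof}

\section{Transfer to graph limits}\label{Strans}

The passage from graphons to graph sequences is the usual one, cf.\
\cite{J11,JS}.

\begin{proof}[Proof of Theorem~\ref{Tforce} from Theorem~\ref{Tmain}]
Suppose that $(G_n)$ satisfies $\cP(F;p)$. If a subsequence converges to a
graphon $W$, then $\iint W=p$ and $t(F,W)\le p^{e(F)}$, so $W=p$ a.e.\ by
Theorem~\ref{Tmain}. The space of graph limits is compact, and therefore the
whole sequence converges to the constant $p$. This means that it is
$p$-quasi-random.
\end{proof}

It remains to prove Theorem~\ref{Tmain}. We first normalize a possible
counterexample and remove its vertices of low degree. This is a graphon form of
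the familiar passage to a subgraph with large minimum degree.

\begin{lemma}\label{Lclean}
Let $a\le b$ and $K\ge1$. Suppose that some graphon with edge density $p\ge1/K$
is not a.e.\ constant and has $F$-density at most $p^{e(F)}$. Then there are a
probability space $\Omega$ and a symmetric kernel $W$ on $\Omega$, not a.e.\
constant, such that
\begin{equation}\label{stand}
0\le W\le K,\qquad \iint W=1,\qquad t(F,W)\le1,
\end{equation}
and
\begin{equation}\label{mindeg}
w(y):=\int W(x,y)\dd x\ge1-1/r\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $W_0$ be the given graphon divided by $p$; it satisfies \eqref{stand}. For
measurable $\gf:[0,1]\to[0,1]$ put $\alpha:=\int\gf$,
$\beta:=\iint\gf(x)W_0(x,y)\gf(y)$ and
\begin{equation*}
\Phi(\gf):=\alpha^m(\beta/\alpha^2)^{e(F)},\qquad\Phi(0):=0.
\end{equation*}
These functions $\gf$ form a weakly compact subset of $L^2$, on which $\alpha$
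and $\beta$ are weakly continuous. So is $\Phi$, since
$\Phi\le K^{e(F)}\alpha^m$. Let $\gf$ maximize $\Phi$, taking $\gf=1$ if this is
a maximizer. Then $\Phi(\gf)\ge\Phi(1)=1$, and thus $\beta\ge\alpha^2$.

Let $\Omega$ be $[0,1]$ with the measure $\alpha^{-1}\gf(x)\dd x$, and let
$W:=\alpha^2W_0/\beta$. Then $t(F,W_0)\ge\Phi(\gf)t(F,W)$, and \eqref{stand}
follows. If $\Phi(\gf)=1$, then nothing has been changed, and if $\Phi(\gf)>1$,
then $t(F,W)<1$. In both cases $W$ is not a.e.\ constant.

Finally, let $X$ be a measurable set. The derivative of
$\log\Phi(\gf(1-u\etta_X))$ at $u=0$ is $-\int_X(m-2e(F)+2e(F)w)$, where we
integrate in $\Omega$. This derivative is at most $0$, so
$w\ge1-m/(2e(F))\ge1-1/r$ a.e.
\end{proof}

\emph{In Sections \ref{Sanal}, \ref{Sred} and \ref{Spf} we assume that $F$
satisfies \eqref{lop} and that $W$ satisfies \eqref{stand}--\eqref{mindeg} with
$K:=m^c$.} We shall show that $W=1$ a.e., which by Lemma~\ref{Lclean} proves
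Theorem~\ref{Tmain}.

The constants are chosen in the order $M,q,C,c,m_0$. Here $M$ is an absolute
constant, determined in Section~\ref{Spf}. Next, $q\ge100$ is an even integer,
large in terms of $\gd$ and $M$, and
\begin{equation}\label{C}
C:=4q^2L.
\end{equation}
We write $X\lesssim Y$ if $X\le K^DY$ for some $D$ depending only on $\gd$, $L$
and $q$. Only finitely many such exponents $D$ occur below, and we choose $c$ so
small that all the factors $K^D$ are at most $m^{\gd/1000}$. Last, $m_0$ is
large. In particular $K\ge2$, so $\lesssim$ absorbs constant factors.

A quantity is \emph{negligible} if its absolute value is
$\lesssim m^{D'-q/D'}$ for some $D'>0$ depending only on $\gd$. We denote
negligible quantities by $\ngl$. They remain negligible if we multiply them by a
fixed power of $m$, or take a fixed root. By the choice of $q$, each one that
occurs is at most $m^{-M}$.

A \emph{density} is a bounded function $\theta\ge0$ on $\Omega$ with
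$\int\theta=1$. A point of $\Omega$ is \emph{uniform} if it has density $1$. We
identify kernels with their integral operators, write $W_y:=W(\cdot,y)$, and let
$U:=W-1$. Norms of functions on $\Omega^j$ are denoted by $\|\cdot\|_k$, and
norms of random variables by $\|\cdot\|_{L^k}$. For a finite family
$x_S=(x_i)_{i\in S}$ of points, and a density $\theta$, let
\begin{equation}
\nu_\theta(x_S):=\int\theta(y)\prod_{i\in S}W(x_i,y)\dd y,
\qquad \nu:=\nu_1.
\end{equation}
Thus $\nu(x_S)$ is the normalized size of the common neighbourhood of the points
$x_i$, and
\begin{equation}\label{tnu}
t(F,W)=\int\prod_{v\in B}\nu(x_{S_v})\dd x_A.
\end{equation}

\section{The analytic part}\label{Sanal}

We use Jensen's inequality in the following form: if $f\ge0$ and $g$ is a
probability density on the same measure space, then
\begin{equation}\label{jensen}
\log\int f\ge\int g\log(f/g).
\end{equation}
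The first lemma is a weighted version of the approximate Sidorenko inequality of
Conlon, Fox and Sudakov \cite{CFS}. Its proof follows the entropy method of Li
and Szegedy \cite{LiSz} and Szegedy \cite{Szegedy}.

\begin{lemma}\label{Lent}
Let $F'$ be a bipartite graph with classes $P$ and $Q$, and let $d(i)$ be the
degree of $i\in P$. Let $\theta$ and $\pi_i$, $i\in P$, be densities such that
$J_i:=\int\theta\log(W\pi_i)$ is finite for each $i$. Then
\begin{multline}\label{ent}
\log\int\prod_{ij\in E(F')}W(x_i,y_j)\prod_{i\in P}\pi_i(x_i)\dd x_P\dd y_Q\\
\ge\sum_{i\in P}(d(i)+1)J_i-|P|\log K-|Q|\int\theta\log\theta.
\end{multline}
\end{lemma}

\begin{proof}
Let $Y$ have density $\theta$. Given $Y=y$, let the points $X_i$, $i\in P$, be
independent with densities $\pi_i(x)W(x,y)/W\pi_i(y)$. For $S\subseteq P$, the
density of $X_S$ with respect to $\prod_{i\in S}\pi_i(x_i)\dd x_i$ is
\begin{equation}\label{gS}
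g_S(x_S):=\int\theta(y)\prod_{i\in S}\frac{W(x_i,y)}{W\pi_i(y)}\dd y.
\end{equation}
The convexity of $u\log u$ gives
\begin{equation}\label{gS2}
0\le\E\log g_S(X_S)\le\sum_{i\in S}\E\log\frac{W(X_i,Y)}{W\pi_i(Y)}
\le\sum_{i\in S}(\log K-J_i).
\end{equation}
The conditional density of $Y$ given $X_S$ is the integrand in \eqref{gS}
divided by $g_S$. Apply \eqref{jensen} with this density to the integral defining
$\nu(X_S)$, and take expectations. By the first inequality in \eqref{gS2},
\begin{equation}\label{gS3}
\E\log\nu(X_S)\ge\sum_{i\in S}J_i-\int\theta\log\theta.
\end{equation}
Now integrate out $y_Q$ in \eqref{ent} and use \eqref{jensen} with the density
$g_P$. If $N(j)$ is the neighbourhood of $j$ in $F'$, this shows that the
left-hand side of \eqref{ent} is at least
$\sum_{j\in Q}\E\log\nu(X_{N(j)})-\E\log g_P(X_P)$. The result follows from
\eqref{gS2} and \eqref{gS3}.
\end{proof}

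The next lemma is where we need $b/a$ to be large. It gives moments of an order
much larger than the degrees $d_v$.

\begin{lemma}\label{Ltail}
If $\theta$ is a density with $\theta\le T$, and $0\le k\le C/2$, then
\begin{equation}\label{tail}
\int(W\theta)^{kr}\le2KT^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\ge1$, and suppose that $X:=\{(W\theta)^r>Tu\}$ has measure $\xi>0$. Put
$\pi:=\etta_X/\xi$ and $g:=W\pi$. By symmetry and Jensen's inequality,
\begin{equation*}
Tu\le\ip{\pi,W\theta}^r=\ip{\theta,g}^r\le\int\theta g^r\le T\|g\|_r^r.
\end{equation*}
Apply Lemma~\ref{Lent} to $F$, with $P=A$, all $\pi_i=\pi$, and the density
$\theta_0:=g^r/\|g\|_r^r$ in the role of $\theta$. Let $J:=\int\theta_0\log g$.
Then $\int\theta_0\log\theta_0=r(J-\log\|g\|_r)$, so $J\ge\log\|g\|_r\ge0$. The
integral in \eqref{ent} is at most $\xi^{-a}t(F,W)\le\xi^{-a}$. Hence
\begin{equation*}
a\log(K/\xi)\ge(br+a)J-br(J-\log\|g\|_r)\ge br\log\|g\|_r\ge b\log u.
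\end{equation*}
Thus $\xi\le Ku^{-C}$. Integration over $u$ gives
$\int((W\theta)^r/T)^k\le1+Kk/(C-k)\le2K$.
\end{proof}

Let $\gl$ be the norm of $U$ as an operator on $L^2(\Omega)$.

\begin{lemma}\label{Lop}
For every bounded function $\gf$,
\begin{equation}\label{Uq}
\|U\gf\|_q\lesssim\|\gf\|_\infty/r.
\end{equation}
Moreover, $\gl\lesssim r^{-1+1/q}$.
\end{lemma}

\begin{proof}
Let $|\gf|\le1$, and put $I:=\int(2+\gf)\in[1,3]$ and $\theta:=(2+\gf)/I\le3$.
By \eqref{mindeg} and the inequality $r(u-1)\le u^r$ for $u\ge0$,
\begin{equation*}
U\gf=I(W\theta-1)-2(w-1)\le\bigl(3(W\theta)^r+2\bigr)/r.
\end{equation*}
The same argument applies to $-\gf$, and \eqref{Uq} follows from \eqref{tail}.

If $\gl>0$, then $U$ has a bounded eigenfunction $\gf$ with eigenvalue $\pm\gl$
and $\|\gf\|_q=1$. Split $\gf$ according to whether $|\gf|\le T:=r^{1/q}$ or not.
The second part has $L^1$-norm at most $T^{1-q}$, and $|U|\le K$. Hence
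$\gl=\|U\gf\|_q\lesssim T/r+T^{1-q}=2r^{-1+1/q}$.
\end{proof}

We say that a function $H$ on $\Omega^k$, $k\le q$, is \emph{tame} if $|H(y)|$ is
bounded by a product of at most $qLr$ factors $\max\{1,\nu_\theta(y_J)\}$. Here
$J\subseteq\{1,\dots,k\}$ and $\theta$ is a density with $\theta\le2$, and both
may vary from factor to factor. Note that $w$ and $W\theta$ are of the form
$\nu_\theta(y_J)$ with $|J|=1$.

\begin{lemma}\label{Ltame}
If $H$ is tame, then $\|H\|_{2q}\lesssim1$. If further $\|f\|_\infty\lesssim1$,
then
\begin{equation}\label{holder}
\int|fH|\lesssim\Bigl(\int|f|\Bigr)^{1-1/q},\qquad
\int f^2H^2\lesssim\Bigl(\int f^2\Bigr)^{1-1/q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell:=Cr/2=2q\cdot qLr$. We show by induction on $k\le q$ that
$\int\nu_\theta(y_1,\dots,y_k)^\ell\lesssim1$ when $\theta\le2$. The case $k=0$
is trivial. Fix $y_1,\dots,y_{k-1}$ with
$\nu':=\nu_\theta(y_1,\dots,y_{k-1})>0$. Then
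$\nu_\theta(y_1,\dots,y_k)=\nu'\cdot W\theta'(y_k)$ for the density
$\theta':=\theta\prod_{j<k}W_{y_j}/\nu'\le2K^q/\nu'$. By \eqref{tail},
\begin{equation*}
\int\nu_\theta(y_1,\dots,y_k)^\ell\dd y_k\lesssim(\nu')^{\ell-C/2}
\le1+(\nu')^\ell.
\end{equation*}
If $\nu'=0$, the integral vanishes. This completes the induction. All three
assertions now follow from H\"older's inequality.
\end{proof}

Tame functions will mostly arise from the telescoping identity
\begin{equation}\label{tele}
\prod_iu_i-\prod_iu_i'=\sum_i(u_i-u_i')\prod_{j<i}u_j\prod_{j>i}u_j'.
\end{equation}

We measure the distance from $W$ to the constant $1$ by two numbers. Let
$V(x,y):=W(x,y)-w(y)$ and
\begin{equation}
R(x,x'):=\int V(x,y)V(x',y)\dd y,\qquad
\tau:=\|R\|_2^2,\qquad\kappa:=\|w-1\|_2^2.
\end{equation}
If $\Pi\gf:=\gf-\int\gf$, then $V=\Pi W=\Pi U$ and $R=VV^*=\Pi W^2\Pi$ as
operators. Thus $R$ is positive semidefinite, it has integral $0$ in each
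variable, and
\begin{equation}\label{trace}
\int\ip{W_y,RW_y}\dd y=\operatorname{tr}(RW^2)=\operatorname{tr}(R^2)=\tau.
\end{equation}
If $\tau=\kappa=0$, then $V=0$ and $w=1$, so $W=1$ a.e. Since
$R(\cdot,x)=\Pi U(V(x,\cdot))$ and $w-1=U1$, \eqref{Uq} gives
\begin{equation}\label{apriori}
\|R(\cdot,x)\|_q\lesssim1/r\quad\text{for every }x,\qquad
\tau+\kappa\lesssim r^{-2}.
\end{equation}

We next show that common neighbourhoods are concentrated. We use Rosenthal's
inequality for martingales \cite[Theorem 2.12]{HH}: if $\Delta_i$ are martingale
differences and $\sigma_i^2$ is the conditional expectation of $\Delta_i^2$ given
the past, then, with $C_q$ depending only on $q$,
\begin{equation}\label{ros}
\Bigl\|\sum_i\Delta_i\Bigr\|_{L^q}\le
C_q\Bigl\|\sum_i\sigma_i^2\Bigr\|_{L^{q/2}}^{1/2}
+C_q\Bigl(\sum_i\E|\Delta_i|^q\Bigr)^{1/q}.
\end{equation}

\begin{lemma}\label{Lconc}
Let $d\le Lr$, and let $x_1,\dots,x_d$ be independent with densities
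$\theta_i\le2$. Put $\nu:=\nu(x_1,\dots,x_d)$ and
$\zeta:=\kappa+\gl^2\max_i\|\theta_i-1\|_2^2$. Then
\begin{enumerate}
\item $\|\nu\|_{L^q}\lesssim1$;
\item $\|\nu-\E\nu\|_{L^q}\lesssim(d^2\tau)^{1/4}+r^{-1/4}$;
\item $\Var\nu\lesssim r^2\tau^{1-1/q}+r^{3/2}\zeta^{1-1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\E\nu^q=\int\prod_i\nu_{\theta_i}(y_1,\dots,y_q)$, and the
integrand is tame.

For the other parts, let $g_i:=W\theta_i$ and
$\Gamma_i(y,y'):=\nu_{\theta_i}(y,y')-g_i(y)g_i(y')$. For every $\gf\in L^2$,
\begin{equation}\label{Gam}
0\le\ip{\gf,\Gamma_i\gf}=\Var\bigl(W\gf(x_i)\bigr)
\le2\|V\gf\|_2^2\le2\|U\gf\|_2^2.
\end{equation}
The Hilbert--Schmidt norm is monotone on positive semidefinite operators, so
$\|\Gamma_i\|_2\le2\|V^*V\|_2=2\sqrt\tau$.

(ii): Expose the points one at a time. The martingale differences are
\begin{equation*}
\Delta_i=\int\bigl(W(x_i,y)-g_i(y)\bigr)\prod_{j<i}W(x_j,y)
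\prod_{j>i}g_j(y)\dd y.
\end{equation*}
Consider the tame function
\begin{equation*}
H_i(y_1,\dots,y_q):=\prod_{j<i}\nu_{\theta_j}(y_1,\dots,y_q)
\prod_{j>i}\prod_{l=1}^qg_j(y_l).
\end{equation*}
Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation*}
\E(\sigma_i^2)^{q/2}=\int H_i\prod_{l=1}^{q/2}\Gamma_i(y_{2l-1},y_{2l})
\le\|H_i\|_2\|\Gamma_i\|_2^{q/2},
\end{equation*}
so $\|\sigma_i^2\|_{L^{q/2}}\lesssim\sqrt\tau$. Similarly,
$\E\Delta_i^q=\int H_i\Lambda_i$, where
$\Lambda_i:=\E\prod_{l=1}^q(W(x_i,y_l)-g_i(y_l))$, and
\begin{equation*}
\|\Lambda_i\|_2^2=\iint\theta_i(x)\theta_i(x')
\ip{W_x-g_i,W_{x'}-g_i}^q\dd x\dd x'.
\end{equation*}
For fixed $x'$, put $\gf:=W_{x'}-g_i$. Then $|\gf|\le K$, and the inner product
equals $U\gf(x)-\int\theta_iU\gf$. By \eqref{Uq},
$\|\Lambda_i\|_2^2\lesssim r^{-q}$, and thus $\E\Delta_i^q\lesssim r^{-q/2}$. Now
apply \eqref{ros}.

(iii): We have $\E\nu^2=\iint\prod_i(g_i(y)g_i(y')+\Gamma_i(y,y'))$. Expand the
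product, and group the terms with at least two factors $\Gamma$ according to the
first two of them. With $\chi_i:=\prod_{j\ne i}g_j$ we obtain
\begin{equation*}
\Var\nu=\sum_i\ip{\chi_i,\Gamma_i\chi_i}
+\sum_{i<j}\iint\Gamma_i\Gamma_jH_{ij},
\end{equation*}
where each $H_{ij}$ is tame. The second sum is $\lesssim r^2\tau^{1-1/q}$ by
\eqref{holder}. For the first sum, note that $g_j-1=(w-1)+U(\theta_j-1)$, so
$\|g_j-1\|_2^2\le2\zeta$. Then \eqref{tele} and \eqref{holder} give
$\|\chi_i-1\|_2^2\lesssim r^2\zeta^{1-1/q}$. By \eqref{Gam} and Lemma~\ref{Lop},
\begin{equation*}
\ip{\chi_i,\Gamma_i\chi_i}\le4\kappa+4\gl^2\|\chi_i-1\|_2^2
\lesssim r^{2/q}\zeta^{1-1/q},
\end{equation*}
and we sum over $i$.
\end{proof}

\section{Reduction to an almost constant graphon}\label{Sred}

In this section we improve the bound $\tau+\kappa\lesssim r^{-2}$ twice. Both
proofs use the same construction. We split $A$ into two parts, place the first
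part at random, and move the second part slightly towards the points whose
neighbourhoods resemble those of the first part. Since $F$ has many $4$-cycles,
the resulting gain in the product in \eqref{tnu} is larger than the cost of the
change.

Given a partition $A=A'\cup A''$, let $S_v':=S_v\cap A'$ and
$S_v'':=S_v\cap A''$, with sizes $d_v'$ and $d_v''$. Let $x_i$, $i\in A'$, be
independent and uniform. For a parameter $1\le s\le m^{\gd/2}$ and
$S\subseteq A'$, define the random functions
\begin{equation}
h_S:=s\sum_{i\in S}R(\cdot,x_i),\qquad h:=h_{A'},\qquad h_v:=h_{S_v'}.
\end{equation}
They have integral $0$, and $\E\|h_S\|_2^2=s^2|S|\tau$. For each $x$,
\eqref{ros}, \eqref{apriori} and \eqref{lop} give
\begin{equation}\label{h1}
\|h_S(x)\|_{L^q}^2\lesssim s^2\bigl(|S|\,\|R(x,\cdot)\|_2^2+|S|^{2/q}r^{-2}\bigr)
\lesssim s^2ar^{-2}\le m^{-\gd}.
\end{equation}
Integrating over $x$ and using Minkowski's inequality, we find
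\begin{equation}\label{h2}
\bigl\|\,\|h_S\|_2^2\,\bigr\|_{L^{q/2}}
\lesssim s^2\bigl(|S|\tau+|S|^{2/q}r^{-2}\bigr)\lesssim s^2ar^{-2}.
\end{equation}
The gain comes from the following calculation. By \eqref{mindeg},
$w^k\ge4^{-L}$ for $0\le k\le Lr$. Hence, by \eqref{trace}, for
$0\le j\le d_v''$,
\begin{multline}\label{gain}
\E\int w(y)^j\,Wh(y)\prod_{i\in S_v'}W(x_i,y)\dd y\\
=sd_v'\int w(y)^{j+d_v'-1}\ip{W_y,RW_y}\dd y\ge4^{-L}sd_v'\tau.
\end{multline}
The terms of $h$ with $i\notin S_v'$ contribute $0$, so \eqref{gain} holds also
with $h_v$ in place of $h$.

\begin{lemma}\label{Lfirst}
$r^2\tau\lesssim m^{-\gd/10}$.
\end{lemma}

\begin{proof}
Let $s:=m^{\gd/2}$, $\gamma:=m^{-\gd/4}$ and $\eta:=m^{-\gd/10}$. Put the
vertices of $A$ in $A'$ independently with probability $\gamma$. Then
$\sum_vd_v'(d_v''+1)$ has expectation at least
$\gamma(1-\gamma)\sum_vd_v^2\ge\gamma(1-\gamma)br^2$, and it is never larger than
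$m^3$. By the Chernoff bound, $\max_vd_v'>2\gamma Lr$ with probability at most
$b\exp(-\gamma r/3)$, where $\gamma r\ge m^{3\gd/4}$. We may therefore fix a
partition with
\begin{equation}\label{part1}
\max_vd_v'\le2\gamma Lr,\qquad\sum_vd_v'(d_v''+1)\ge\gamma br^2/2.
\end{equation}

\step1{An upper bound}
Let $x$ be one more independent uniform point, and put
\begin{equation*}
\nu_v:=\nu(x_{S_v'}),\qquad\nu_v^+:=\nu(x_{S_v'},x),\qquad D_v:=\nu_v^+-\nu_v.
\end{equation*}
For $d\le3\gamma Lr$, \eqref{tele} and Lemma~\ref{Ltame} give
$|\int w^d-1|\lesssim d\sqrt\kappa\lesssim\gamma$. By Lemma~\ref{Lconc}(ii) and
\eqref{apriori}, both $\nu_v-1$ and $\nu_v^+-1$ thus have $L^q$-norms
$\lesssim m^{-\gd/8}$. Define the events
\begin{equation*}
\cE_v:=\{|\nu_v-1|\le\eta,\ |\nu_v^+-1|\le\eta\},\qquad
\cE:=\{|h(x)|\le\tfrac12\}\cap\bigcap_{v\in B}\cE_v.
\end{equation*}
By Markov's inequality and \eqref{h1}, the complement of $\cE$ has negligible
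probability. Let
\begin{equation*}
\xi_v:=\etta_{\cE_v}\log(\nu_v^+/\nu_v),\qquad
g:=(1+h(x))\etta_\cE,\qquad Z:=\int g\dd x.
\end{equation*}
Then $Z$ is a function of $x_{A'}$ with $0\le Z\le2$. Let $T=T(x_{A'})$ be the
integral in \eqref{tnu} taken over $x_{A''}$ only, so that $\E T\le1$.

Fix $x_{A'}$ with $Z>0$; then every $\nu_v\ge1/2$. We apply Lemma~\ref{Lent} to
the subgraph of $F$ induced by $B\cup A''$, with $P=B$, $Q=A''$,
$\pi_v:=\prod_{i\in S_v'}W_{x_i}/\nu_v$ and $\theta:=g/Z\le2/Z$. Since
$W\pi_v(x)=\nu_v^+/\nu_v$, and $T$ equals $\prod_v\nu_v$ times the integral in
\eqref{ent}, we obtain
\begin{equation*}
\log T\ge\frac1Z\sum_v(d_v''+1)\int g\xi_v\dd x-b\log(2K)-a\log(2/Z).
\end{equation*}
Multiply by $Z$ and take expectations, using $Z\log T\le2T$ and
$Z\log(2/Z)\le1$. This gives
\begin{equation}\label{upper1}
\sum_v(d_v''+1)\E(g\xi_v)\lesssim b.
\end{equation}

\step2{A lower bound}
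The variable $\xi_v$ is bounded by $1$ and depends only on $x_{S_v'}$ and $x$,
while $|h|\le saK^2$. Hence
\begin{equation}\label{gxi}
\E(g\xi_v)=\E\bigl((1+h(x))\xi_v\bigr)+\ngl
=\E\xi_v+\E\bigl(h_v(x)\xi_v\bigr)+\ngl.
\end{equation}
We have $D_v=\int U(x,y)\prod_{i\in S_v'}W(x_i,y)\dd y$, and thus
\begin{equation*}
\E D_v^2=\iint\rho(y,y')\nu(y,y')^{d_v'}\dd y\dd y',\qquad
\rho(y,y'):=\int U(x,y)U(x,y')\dd x.
\end{equation*}
Here $\iint\rho=\kappa$. By \eqref{Uq}, both $\rho$ and
$\nu(y,y')-1=UW_{y'}(y)+w(y')-1$ have $L^4$-norms $\lesssim1/r$. By \eqref{tele}
and Lemma~\ref{Ltame}, $\|\nu(y,y')^{d_v'}-1\|_2\lesssim\gamma$. Therefore
\begin{equation}\label{D2}
\E D_v^2\lesssim\kappa+\gamma/r\lesssim\gamma/r.
\end{equation}
On $\cE_v$ we have $\xi_v=\log(1+D_v/\nu_v)$, so there
\begin{equation}\label{xiD}
\xi_v\ge D_v/\nu_v-4D_v^2,\qquad|\xi_v-D_v|\le10\eta|D_v|.
\end{equation}
Whenever $\nu_v>0$, \eqref{mindeg} gives
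$\int(D_v/\nu_v)\dd x=\int\pi_v(w-1)\ge-1/r$. The expectations of $D_v/\nu_v$ over
$\cE_v$ and over $\{|\nu_v-1|\le\eta\}$ differ by a negligible amount, by the
Cauchy--Schwarz inequality. Thus \eqref{D2} and \eqref{xiD} yield
\begin{equation}\label{Exi}
-\E\xi_v\lesssim1/r.
\end{equation}
Since $Uh_v=Wh_v$, \eqref{gain} gives $\E(h_v(x)D_v)\ge4^{-L}sd_v'\tau$.
Furthermore, $\E h_v(x)^2=s^2d_v'\tau\lesssim s^2\gamma/r$, so by \eqref{D2} and
\eqref{xiD},
\begin{equation*}
\bigl|\E\bigl(h_v(x)(\xi_v-D_v)\bigr)\bigr|\lesssim\eta s\gamma/r+\ngl.
\end{equation*}
Insert these two estimates and \eqref{Exi} in \eqref{gxi}. By \eqref{part1} and
\eqref{upper1}, we obtain $s\gamma br^2\tau\lesssim b+\eta s\gamma b$. The lemma
follows, since $s\gamma=m^{\gd/4}$.
\end{proof}

Lemma~\ref{Lfirst} shows that Lemma~\ref{Lconc}(ii) gives concentration for the
full neighbourhoods $S_v$. We can therefore dispense with Lemma~\ref{Lent}, and
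with its loss of $\log K$ for each vertex.

\begin{lemma}\label{Lsecond}
$\tau+\kappa$ is negligible. In particular, $\tau+\kappa\le m^{-M}$.
\end{lemma}

\begin{proof}
Now let $s:=m^{\gd/100}$, and put $\Sigma:=r^2(s\tau+\kappa)$. A uniformly random
partition of $A$ shows that we may fix one with
\begin{equation}\label{part2}
\sum_vd_v'd_v''\ge\frac14\sum_vd_v(d_v-1)\ge br^2/5.
\end{equation}
In this proof we write $\nu_v:=\nu(x_{S_v})$ and $\mu_v:=\int w^{d_v}$. We have
$\mu_v\lesssim1$ by Lemma~\ref{Ltame}. Taylor's formula and \eqref{mindeg} give
\begin{equation}\label{mu}
\mu_v-1\ge4^{-L}\binom{d_v}2\kappa\ge4^{-L}d_v'd_v''\kappa.
\end{equation}

\step1{Two probability measures}
For $\gf\in L^2$, let $\bar\gf$ be $\gf$ truncated to $[-\frac14,\frac14]$, and
let $\Theta(\gf):=1+\Pi\bar\gf$. Then $\Theta(\gf)$ is a density with values in
$[\frac12,\frac32]$, and $\Theta$ does not increase distances in $L^2$. Put
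\begin{equation*}
\theta:=\Theta(h),\qquad\theta_v:=\Theta(h-h_v).
\end{equation*}
By \eqref{h1} and Markov's inequality,
\begin{equation}\label{clip}
\E\|\theta-1-h\|_2^2\le\E\|\bar h-h\|_2^2=\ngl.
\end{equation}
Given $x_{A'}$, let the points $x_j$, $j\in A''$, be independent with density
$\theta$. We use $\PP$ and $\E$ for the resulting distribution of $x_A$. Let
$\PP_v$ and $\E_v$ be defined in the same way with $\theta_v$ instead of
$\theta$.

On the variables $x_{A'\cup S_v}$, the density of $\PP$ with respect to $\PP_v$
is $\ell_v:=\prod_{j\in S_v''}\theta(x_j)/\theta_v(x_j)$. We have
$\E_v(\ell_v\mid x_{A'})=1$ and
\begin{equation}\label{ell}
\E_v(\ell_v^2\mid x_{A'})
=\Bigl(1+\int\frac{(\theta-\theta_v)^2}{\theta_v}\Bigr)^{d_v''}
\le\exp(Q_v),\qquad Q_v:=2Lr\|h_v\|_2^2.
\end{equation}
By \eqref{h2} and Lemma~\ref{Lfirst},
$\|Q_v\|_{L^{q/2}}\lesssim s^2(r^2\tau+r^{-1/2})\lesssim m^{-\gd/20}$, so
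$\PP(Q_v>1)$ is negligible. Moreover, \eqref{ell} gives
\begin{equation}\label{ell2}
\E_v\bigl(\ell_v^2;Q_v\le1\bigr)\le3,\qquad
\E_v\bigl((\ell_v-1)^2;Q_v\le1\bigr)\le2\E Q_v\lesssim s^2r^2\tau.
\end{equation}

\step2{The fluctuations of $\nu_v$}
Work under $\PP_v$, and condition on $x_{A'\setminus S_v}$. This determines
$\theta_v$, and the points $x_i$, $i\in S_v$, become independent with densities
$1$ or $\theta_v$. The conditional mean of $\nu_v$ is
$\bar\nu_v:=\int w^{d_v'}(W\theta_v)^{d_v''}$. Since
$W\theta_v-w=U(\theta_v-1)$, \eqref{tele} and Lemma~\ref{Ltame} give
\begin{equation*}
|\bar\nu_v-\mu_v|\lesssim r\gl\|\theta_v-1\|_2\le r\gl\|h-h_v\|_2.
\end{equation*}
By Lemma~\ref{Lop} and \eqref{lop},
$\gl^2s^2a\lesssim r^{2/q}s^2m^{-2\gd}\le m^{-\gd}$. Using \eqref{h2} and
$\E\|h-h_v\|_2^2\le s^2a\tau$, we conclude that
\begin{equation*}
\|\bar\nu_v-\mu_v\|_{L^q}\lesssim m^{-\gd/2},\qquad
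\E(\bar\nu_v-\mu_v)^2\lesssim r^2\tau,\qquad
\gl^2\E\|\theta_v-1\|_2^2\lesssim\tau.
\end{equation*}
We combine these bounds with Lemma~\ref{Lconc}, applied conditionally. Part (ii)
and Lemma~\ref{Lfirst} give
\begin{equation}\label{fl1}
\bigl(\E_v|\nu_v-\mu_v|^q\bigr)^{1/q}\lesssim m^{-\gd/40}.
\end{equation}
Part (iii) and the concavity of $u^{1-1/q}$ give
\begin{equation}\label{fl2}
\E_v(\nu_v-\mu_v)^2\lesssim r^2\tau^{1-1/q}+r^{3/2}\kappa^{1-1/q}
\le s^{-1/2}\Sigma+\ngl.
\end{equation}
In the last inequality we used $r^{-1/2}\le1/s$ and
$u^{1-1/q}\le s^{1/2}u+s^{-(q-1)/2}$ for $u\ge0$.

Let $\cG_v:=\{Q_v\le1,\ |\nu_v-\mu_v|\le1/s\}$. By \eqref{fl1}, its complement has
negligible $\PP_v$-probability. By \eqref{ell2} and the Cauchy--Schwarz
inequality, it also has negligible $\PP$-probability. Since
$\ell_v\le2+(\ell_v-1)^2$, \eqref{ell2} and \eqref{fl2} yield
\begin{equation}\label{var}
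\begin{split}
\E\bigl((\nu_v-\mu_v)^2;\cG_v\bigr)
&\le2\E_v(\nu_v-\mu_v)^2+s^{-2}\E_v\bigl((\ell_v-1)^2;Q_v\le1\bigr)\\
&\lesssim s^{-1/2}\Sigma+\ngl.
\end{split}
\end{equation}

\step3{The mean of $\nu_v$}
By H\"older's inequality, \eqref{ell2} and Lemma~\ref{Lconc}(i),
\begin{equation*}
0\le\E(\nu_v;Q_v\le1)-\E(\nu_v;\cG_v)
\le\sqrt3\,(\E_v\nu_v^4)^{1/4}\bigl(1-\PP_v(\cG_v)\bigr)^{1/4}=\ngl.
\end{equation*}
The convexity of $u^{d_v''}$ gives
\begin{align*}
\E(\nu_v\mid x_{A'})&=\int(W\theta)^{d_v''}\prod_{i\in S_v'}W_{x_i}\\
&\ge\int\bigl(w^{d_v''}+d_v''w^{d_v''-1}W(\theta-1)\bigr)
\prod_{i\in S_v'}W_{x_i}.
\end{align*}
We take the expectation of this over $\{Q_v\le1\}$. The variable
$\int w^{d_v''}\prod_{i\in S_v'}W_{x_i}$ has $L^2$-norm $\lesssim1$ by
Lemma~\ref{Ltame}. Also $w\ge1/2$, and $|W\gf|\le K\|\gf\|_2$ for all $\gf$. By
the Cauchy--Schwarz inequality and \eqref{clip}, we thus make a negligible error
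on the right-hand side if we first remove the restriction $Q_v\le1$ and then
replace $\theta-1$ by $h$. Now \eqref{gain} gives
\begin{equation}\label{mean}
\E(\nu_v-\mu_v;\cG_v)\ge4^{-L}sd_v'd_v''\tau-\ngl.
\end{equation}

\step4{Conclusion}
We have $\mu_v\ge1$ and $\log\mu_v\ge(\mu_v-1)/\mu_v$. Hence, on $\cG_v$,
\begin{equation*}
\log\nu_v\ge\frac{(\mu_v-1)+(\nu_v-\mu_v)}{\mu_v}-(\nu_v-\mu_v)^2.
\end{equation*}
By \eqref{mu} and \eqref{mean},
\begin{equation}\label{Elog}
\E(\log\nu_v;\cG_v)\ge4^{-L}\mu_v^{-1}d_v'd_v''(s\tau+\kappa)
-\E\bigl((\nu_v-\mu_v)^2;\cG_v\bigr)-\ngl.
\end{equation}
The density of $\PP$ on $\Omega^A$ is $g:=\prod_{j\in A''}\theta(x_j)$. It
satisfies $|\log g|\le a$ and, by \eqref{lop},
\begin{equation}\label{cost}
\E\log g\le a\E\|\theta-1\|_2^2\le a^2s^2\tau\le br^2\tau\le b\Sigma/s.
\end{equation}
Let $\cG:=\bigcap_v\cG_v$, and apply \eqref{jensen} to \eqref{tnu} with the
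density $g\etta_\cG/\PP(\cG)$. Since $t(F,W)\le1$, $1-\PP(\cG)$ is negligible,
and $|\log\nu_v|\lesssim1$ on $\cG_v$, we obtain
\begin{equation*}
\sum_v\E(\log\nu_v;\cG_v)\le\E\log g+\ngl.
\end{equation*}
By \eqref{part2}, \eqref{var}, \eqref{Elog} and \eqref{cost}, this implies
$\Sigma\lesssim s^{-1/2}\Sigma+\ngl$. The implicit factor is at most
$m^{\gd/1000}\le s^{1/2}/2$, so $\Sigma$ is negligible.
\end{proof}

\section{An elementary inequality}\label{Salg}

The error terms in Section~\ref{Sred} do not tend to $0$ with $\tau$ and
$\kappa$, so another argument is needed close to the constant kernel. The local
theorem of Lov\'asz \cite{Llocal} requires an exponentially small distance, which
is far more than Lemma~\ref{Lsecond} provides.

We shall expand the product in \eqref{tnu} to the second order. The remainder is
not automatically of smaller order, since a few points in an exceptional position
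may change many factors substantially. It will turn out, however, that these
factors then change by nearly the same amount. The following lemma is designed
for this situation. Let
\begin{equation}
\psi(u):=\frac u{1+b|u|}.
\end{equation}
Then $|\psi|\le1/b$ and $0\le\psi'\le1$, and $\psi'$ is Lipschitz with constant
$2b$.

\begin{lemma}\label{Lprod}
There is an absolute constant $C_0$ such that the following holds. Let
$f_1,\dots,f_b\ge-1$, let $u$ be one of these numbers with the largest absolute
value, and let $\eps:=\max_v\min\{|f_v|,|f_v-u|\}$. Then
\begin{equation}\label{prod}
\prod_v(1+f_v)\ge1+\sum_vf_v+\sum_{v<v'}\psi(f_v)\psi(f_{v'})-C_0b^3\eps u^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(f):=1+\sum_vf_v+\sum_{v<v'}\psi(f_v)\psi(f_{v'})$ and
$\Delta(f):=\prod_v(1+f_v)-P(f)$. The partial derivatives of $P$ are bounded by
$2$, and $|P(f)|\le2+b\|f\|_\infty$.

We first claim that
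\begin{equation}\label{spike}
\Delta(y\etta_T)\ge0\qquad\text{for all }y\ge-1\text{ and }
T\subseteq\{1,\dots,b\}.
\end{equation}
With $k:=|T|$, this says that $(1+y)^k-1-ky\ge\binom k2\psi(y)^2$, which is clear
for $y\ge0$. For $y=-x<0$, we use $(1-x)^j\le1/(1+jx)$ and obtain
\begin{equation*}
(1-x)^k-1+kx=x\sum_{j=0}^{k-1}\bigl(1-(1-x)^j\bigr)
\ge\binom k2\frac{x^2}{1+bx}\ge\binom k2\psi(y)^2.
\end{equation*}

By the definition of $\eps$, there is a set $T$ with
$\|f-u\etta_T\|_\infty\le\eps$, and $\eps\le|u|$. We consider three cases.

Suppose that $b|u|\le1$. For $f'$ in the cube $[-|u|,|u|]^b$, both
$\prod_{j\ne v}(1+f'_j)$ and $\partial_vP(f')$ equal
$1+\sum_{j\ne v}f'_j+O(b^2u^2)$. Hence the partial derivatives of $\Delta$ are
$O(b^2u^2)$ in the cube, and $\Delta(f)\ge\Delta(u\etta_T)-O(b^3\eps u^2)$. Now
use \eqref{spike}.

If $b|u|>1$ and $b\eps\ge1$, then
$\Delta(f)\ge-P(f)\ge-3b|u|\ge-3b^3\eps u^2$.

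Finally, suppose that $b|u|>1$ and $b\eps<1$, and let $y:=\max\{u-\eps,-1\}$.
Then $f_v\ge y$ for $v\in T$, and $f_v\ge-\eps$ for $v\notin T$. By
\eqref{spike},
\begin{equation*}
\prod_v(1+f_v)\ge(1-b\eps)(1+y)^{|T|}\ge(1-b\eps)P(y\etta_T).
\end{equation*}
Here $|P(y\etta_T)|\le4b|u|$, and $|P(y\etta_T)-P(f)|\le4b\eps$ because
$\|f-y\etta_T\|_\infty\le2\eps$. Thus
$\Delta(f)\ge-4b\eps-4b^2\eps|u|\ge-8b^3\eps u^2$.
\end{proof}

\section{Completing the proof of Theorem \ref{Tmain}}\label{Spf}

Let $z:=\tau+\kappa$, so that $z\le m^{-M}$ by Lemma~\ref{Lsecond}. In this
section all points $x_i$ are independent and uniform, and
\begin{equation}
f_S:=\nu(x_S)-1.
\end{equation}
We write $X\ll Y$ if $X\le m^{O(1)}Y$ with an \emph{absolute} constant in the
exponent. By the choice of $c$, $X\lesssim Y$ implies $X\ll Y$. Recall that
$q\ge100$.

Let $j=|S|\le Lr$. Taylor's formula gives
$0\le w^j-1-j(w-1)\le j^2(w-1)^2\max\{1,w\}^j$. Hence \eqref{holder} and
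Lemma~\ref{Lconc}(iii) yield
\begin{equation}\label{f2}
0\le\E f_S=\int w^j-1\ll z^{0.99},\qquad\E f_S^2\ll z^{0.99}.
\end{equation}
Interpolating between this and Lemma~\ref{Lconc}(i), we find
\begin{equation}\label{f4}
\E f_S^4\le(\E f_S^2)^{(q-4)/(q-2)}(\E f_S^q)^{2/(q-2)}\ll z^{0.96}.
\end{equation}
Furthermore, \eqref{tele}, \eqref{holder} and \eqref{f2} (for sets of size $k$)
give
\begin{equation}\label{pow}
\|\nu(y_1,\dots,y_k)^j-1\|_2\ll z^{0.49},\qquad k\le4,\quad j\le Lr.
\end{equation}
The point of the next lemma is that its exponent is larger than $1/2$.

\begin{lemma}\label{Lcond}
Let $I\subseteq S$ and $|S|\le Lr$, and put $\xi:=f_S-f_I$. Then
\begin{equation}\label{cond}
\|\E(\xi\mid x_I)\|_{L^2}\ll z^{0.73},\qquad
\|\E(\xi^2\mid x_I)\|_{L^2}\ll z^{0.73}.
\end{equation}
Consequently,
\begin{equation}\label{condpsi}
\|\E(\psi(f_S)\mid x_I)-\psi(f_I)\|_{L^2}\ll z^{0.73}.
\end{equation}
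\end{lemma}

\begin{proof}
Let $j:=|S\setminus I|$, and put
\begin{equation*}
\Xi_1(y):=w(y)^j-1,\qquad
\Xi_2(y,y'):=\nu(y,y')^j-w(y)^j-w(y')^j+1.
\end{equation*}
For $k=1,2$, Fubini's theorem gives
\begin{equation*}
\E(\xi^k\mid x_I)=\int_{\Omega^k}\Xi_k(y_1,\dots,y_k)
\prod_{i\in I}\prod_{l=1}^kW(x_i,y_l).
\end{equation*}
We have $\int\Xi_k=\E f_{S\setminus I}^k\ll z^{0.99}$ by \eqref{f2}, and
$\|\Xi_k\|_2\ll z^{0.49}$ by \eqref{pow}. Therefore
\begin{align*}
\|\E(\xi^k\mid x_I)\|_{L^2}^2
&=\int\Xi_k(y_1,\dots,y_k)\,\Xi_k(y_{k+1},\dots,y_{2k})\,
\nu(y_1,\dots,y_{2k})^{|I|}\\
&\le\Bigl(\int\Xi_k\Bigr)^2
+\|\Xi_k\|_2^2\,\bigl\|\nu(y_1,\dots,y_{2k})^{|I|}-1\bigr\|_2
\ll z^{1.47}.
\end{align*}
This proves \eqref{cond}. Then \eqref{condpsi} follows from
$|\psi(f_I+\xi)-\psi(f_I)-\psi'(f_I)\xi|\le b\xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Write $f_v:=f_{S_v}$, and let $u$ and $\eps$ be the random variables defined from
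$(f_v)_{v\in B}$ as in Lemma~\ref{Lprod}. By \eqref{tnu} and \eqref{stand},
$\E\prod_v(1+f_v)\le1$. Hence \eqref{prod} gives
\begin{equation}\label{final}
\sum_v\E f_v+\sum_{v<v'}\E\bigl(\psi(f_v)\psi(f_{v'})\bigr)\ll\E(\eps u^2).
\end{equation}

\step1{The right-hand side}
Let $v\ne v'$, and put $I:=S_v\cap S_{v'}$, $\xi:=f_v-f_I$ and
$\xi':=f_{v'}-f_I$. Then
\begin{equation*}
f_v=f_I+\xi,\qquad f_{v'}=f_I+\xi',\qquad f_v-f_{v'}=\xi-\xi'.
\end{equation*}
It follows that $\eps_{vv'}:=\min\{|f_v|,|f_{v'}|,|f_v-f_{v'}|\}$ is at most
twice the median of $|f_I|$, $|\xi|$ and $|\xi'|$. Thus
\begin{equation*}
\eps_{vv'}^4\le16\bigl(f_I^2\xi^2+f_I^2\xi'^2+\xi^2\xi'^2\bigr).
\end{equation*}
Given $x_I$, the variables $\xi$ and $\xi'$ are independent. We condition on
$x_I$ and use the Cauchy--Schwarz inequality, \eqref{f4} and \eqref{cond}. This
gives $\E\eps_{vv'}^4\ll z^{0.48+0.73}+z^{1.46}\ll z^{1.2}$. Since
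$|u|\ge|f_v|$ for all $v$, we have $\eps\le\max_{v\ne v'}\eps_{vv'}$, and so
$\E\eps^4\ll z^{1.2}$. By H\"older's inequality, \eqref{f2} and \eqref{f4},
\begin{equation}\label{rhs}
\E(\eps u^2)\le(\E\eps^4)^{1/4}(\E u^4)^{1/4}(\E u^2)^{1/2}
\ll z^{0.3+0.24+0.495}\le z^{1.03}.
\end{equation}

\step2{The left-hand side}
Every $\E f_v\ge0$, and $\E f_v\ge\int w^2-1=\kappa$ when $d_v\ge2$. Hence
\begin{equation}\label{lhs1}
\sum_v\E f_v\ge\kappa.
\end{equation}
Let $v\ne v'$ and $I$ be as in Step 1. By conditional independence and
\eqref{condpsi},
\begin{equation}\label{lhs2}
\begin{split}
\E\bigl(\psi(f_v)\psi(f_{v'})\bigr)
&=\E\bigl(\E(\psi(f_v)\mid x_I)\E(\psi(f_{v'})\mid x_I)\bigr)\\
&\ge\tfrac12\E\psi(f_I)^2-m^{O(1)}z^{1.46}.
\end{split}
\end{equation}
By \eqref{lop}, $\sum_v\binom{d_v}2\ge br(r-1)/2>\binom a2$. Thus there is a pair
$v,v'$ for which $I$ contains a set $J$ with two elements. For this pair,
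\eqref{condpsi} gives
\begin{equation*}
\|\psi(f_I)\|_{L^2}\ge\|\E(\psi(f_I)\mid x_J)\|_{L^2}
\ge\|\psi(f_J)\|_{L^2}-m^{O(1)}z^{0.73}.
\end{equation*}
We have $|f_J|\le K^2$, and so $|f_J|\ll|\psi(f_J)|$. Moreover, $R=\Pi f_J\Pi$ if
we regard $f_J$ as a kernel, and so $\|f_J\|_{L^2}^2\ge\tau$. Hence, for this
pair,
\begin{equation}\label{lhs3}
\tau\ll\E\psi(f_I)^2+z^{1.46}.
\end{equation}

\step3{Conclusion}
By \eqref{final}--\eqref{lhs3}, there is an absolute constant $M_0$ such that
\begin{equation*}
z=\tau+\kappa\le m^{M_0}z^{1.03}.
\end{equation*}
We take $M$ with $0.03M>M_0$. Since $z\le m^{-M}$, it follows that $z=0$. Thus
$W=1$ a.e., and the theorem follows from Lemma~\ref{Lclean}.
\end{proof}

\section{Equal classes and smaller densities}\label{Sopen}

We do not claim that any of the assumptions in Theorem~\ref{Tmain} is best
possible. We end by describing where they enter.

\begin{remark}
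The assumption that $b/a$ is large is used only in Lemma~\ref{Ltail}. That lemma
controls moments of $W\theta$ up to an order comparable to the average degree in
$A$. Since $W$ is symmetric, we may apply it to the common neighbourhoods
$\nu(x_{S_v})$, and there we need moments of an order that is a large multiple of
the degrees in $B$. If $F$ is regular, the two degrees coincide. The argument
then gives neither the concentration in Lemma~\ref{Lconc} nor the exponents
close to $1$ in Section~\ref{Spf}.
\end{remark}

\begin{problem}
Does Theorem~\ref{Tmain} hold with $C=1$? In particular, is $\cP(F;1/2)$ a
quasi-random property for almost all bipartite graphs $F$ with two classes of
equal size?
\end{problem}

\begin{remark}
Both in Section~\ref{Sred} and in Section~\ref{Spf}, the gain that is
proportional to $\tau$ comes from the $4$-cycles of $F$. A bipartite graph with
$m$ vertices may have of the order $m^{3/2}$ edges and no $4$-cycle. Hence the
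exponent $3/2$ is the natural limit of the present method when $a$ and $b$ are of
the same order.
\end{remark}

The assumption $p\ge m^{-c}$ is needed in our proof to absorb the powers of $K$.
It is harmless for quasi-randomness at a fixed density, but it means that we do
not obtain \eqref{sid} for all graphons.

\begin{problem}
Do the graphs in Theorem~\ref{Tmain} satisfy \eqref{sid} for every $p>0$?
\end{problem}

\end{document}
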